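# Lexicographically Fair Rate Allocation and the Approximability of Beamforming in MISO Cognitive Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study cognitive radio networks in which $K$ multi-antenna secondary transmitters share spectrum with primary users, and each secondary receiver may decode any group of interferers. For fixed beamformers, Tajer, Prasad and Wang gave a distributed iteration that maximizes the smallest weighted rate increment and is Pareto-optimal in the limit. We give a distributed algorithm that stops after at most $K$ rounds at the unique lexicographically max-min fair rate vector. We then optimize the beamformers as well. The joint problem can be approximated within $O(K)$ for all weights and channels, and it is NP-hard to approximate within $K^{1-\epsilon}$ for every $\epsilon>0$.

## 1 Introduction

A cognitive radio may share a band with licensed users if the interference it causes them stays below a margin. The secondary links then form an interference channel, whose rates depend on both the beamformers and the decoders. Tajer, Prasad and Wang [1] maximize the smallest weighted secondary rate in such a network, and solve the problem for receivers that treat interference as noise. The unconstrained group decoder (UGD) may instead decode any set of users containing its own. For it they design the beamformers as if interference were noise, and then raise the rates by a distributed iteration. Their main result on the UGD [1, Theorem 3] is that this iteration is monotone, maximizes the smallest weighted increment, and converges to a Pareto-optimal point.

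Our goal is to remove three limitations of that theorem. Its fairness guarantee covers only the worst user, Pareto optimality holds only in the limit, and the beamformers are fixed.

We first keep the beamformers fixed. Theorem 4 maximizes the smallest increment, then the second smallest, and so on, exactly and in at most $K$ rounds. Max-min allocation with successive decoding was studied in [2], Pareto-optimal allocation in [3], and further group decoders in [4, 5]. Our algorithm uses progressive filling, which is classical for flow control and for polymatroids [6, 7]. The UGD region is not convex, so we must show that filling never has to choose between users.

We next optimize beamformers and rates together, a problem left unsolved in [1]. Theorem 2 gives an $O(K)$ approximation for arbitrary weights, and Theorem 3 shows that the exponent is optimal unless P = NP. Two-user beamforming with interference decoding is analyzed in [8]. NP-hardness is known for link activation with interference cancellation [9] and for linear MIMO transceiver design [10]. We know of no earlier approximation guarantee or hardness factor for the UGD beamforming problem.

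Sections 2 and 3 give the model and the problems. Section 4 treats beamformer design and Section 5 treats rate allocation. Section 6 compares our methods with those of [1] on small networks, and Section 7 concludes. The longer proofs are in the appendices.

## 2 System Model

Let $\mathcal K=\{1,\dots,K\}$ index the secondary pairs. Transmitter $j$ uses a beamformer $\boldsymbol w_j\in\mathbb C^{N_s}$, and every receiver has one antenna. The channel $\boldsymbol h_{ij}$ from transmitter $j$ to secondary receiver $i$ is normalized so that noise plus primary interference has unit power. With $\boldsymbol h^p_{mj}$ the channel to primary receiver $m$, the beamformers must satisfy

$$\sum_j\alpha_j\|\boldsymbol w_j\|^2\le P_0,\qquad \sum_j|\boldsymbol h^p_{mj}\boldsymbol w_j|^2\le\beta_m\quad\forall m. \tag{1}$$

Write $v(S)=\sum_{j\in S}v_j$ for any vector $\boldsymbol v$, and put

$$a_{ij}=|\boldsymbol h_{ij}\boldsymbol w_j|^2,\qquad C_i=\log(1+a_{ii}),\qquad f_i(S)=\log\Big(1+\sum_{j\in S}a_{ij}\Big).$$

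Logarithms are natural unless stated otherwise. As in [1, eq. (28)], a vector $\boldsymbol R\succeq\boldsymbol 0$ is *decodable at receiver $i$* if some set $N\not\ni i$, treated as noise, satisfies

$$R(D)\le f_i(N\cup D)-f_i(N)\qquad\forall D\subseteq\mathcal K\setminus N. \tag{2}$$

It is *decodable* if this holds at every receiver. The decodable region is closed and downward closed, and it lies in $\{R_i\le C_i\ \forall i\}$. It is also the capacity region under Gaussian point-to-point codes [11, Theorem 1], so no other decoder does better with these codes.

## 3 Problem Statement

Fix positive weights $\boldsymbol\rho$. In the *rate allocation problem*, the beamformers and a decodable vector $\boldsymbol R^{\min}$ are given. Let $\sigma(\boldsymbol R)$ list the numbers $(R_j-R_j^{\min})/\rho_j$ in nondecreasing order. We seek a decodable $\boldsymbol R\succeq\boldsymbol R^{\min}$ for which $\sigma(\boldsymbol R)$ is lexicographically largest. The guarantee in [1] concerns its first entry.

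The *joint problem* is problem (4) of [1] for the UGD:

$$\mathcal R(P_0)=\max\Big\{\min_i R_i/\rho_i:\ \{\boldsymbol w_j\}\text{ satisfies (1)},\ \boldsymbol R\text{ is decodable}\Big\}.$$

Both problems are governed by the submodular function $\phi_i(S)=f_i(S)-R(S)$, whose minimizers are closed under union and intersection. Submodular minimization is also used to identify decodable users in [1, 3].

**Lemma 1** *(a) $\boldsymbol R$ is decodable at receiver $i$ if and only if some minimizer of $\phi_i$ omits $i$. (b) If $a_{ij}\ne0$ for at most $s$ indices $j$, then the common rate $C_i/s$ is decodable at receiver $i$.*

*Proof:* Condition (2) says that $\phi_i(N)\le\phi_i(S)$ for all $S\supseteq N$, so a minimizer omitting $i$ satisfies it. Conversely, let $N$ satisfy (2) and let $M$ be a minimizer. Then
$$\phi_i(M\cap N)\le\phi_i(M)+\phi_i(N)-\phi_i(M\cup N)\le\phi_i(M),$$
so $M\cap N$ is a minimizer omitting $i$.

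For (b), assume $a_{ii}>0$ and let $Z=\{j:a_{ij}=0\}$. Every $S\ni i$ has $\phi_i(S)\ge C_i-s(C_i/s)-R(Z)=\phi_i(Z)$. Now apply (a). ∎

## 4 Beamformer Design

### 4.1 An $O(K)$ Approximation

Time sharing would give each user a $1/K$ fraction of its interference-free rate, but the model does not allow it. We show that reducing transmit powers achieves the same up to a constant. The idea is to spread the received powers on a logarithmic scale, much as random delays spread packets in time [12].

**Lemma 2** *Given $s_j\ge0$ and $o_{ij}\in[-\infty,\infty)$ for $i,j\in\mathcal K$, one can compute in polynomial time numbers $x_j\in[0,10Ks_j]$ such that*
$$\sum_{j:\ 0<o_{ij}-x_j\le y}s_j\le19y\qquad\forall i,\ \forall y>0.$$

*Proof:* See Appendix A. ∎

**Theorem 1** *For any beamformers one can compute in polynomial time factors $p_j\in(0,1]$ such that $(C_1,\dots,C_K)/(760K)$ is decodable under the beamformers $\sqrt{p_j}\,\boldsymbol w_j$. Here $C_j$ refers to the original beamformers.*

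*Proof:* Apply Lemma 2 with $s_j=C_j/(20K)$ and $o_{ij}=\log(Ka_{ij})$. Set $p_j=e^{-x_j}\ge e^{-C_j/2}$ and $R_j=C_j/(760K)=s_j/38$. Fix $i$, and let $f_i$ and $\phi_i$ refer to the reduced powers.

Let $M$ be an inclusion-minimal minimizer of $\phi_i$, and let $Z=\{j:p_ja_{ij}\le1/K\}$. Then $f_i(Z)\le\log2$. Every $j\in M\setminus Z$ has $0<o_{ij}-x_j\le\log K+f_i(M)$. The inequality $\phi_i(M)\le\phi_i(M\cap Z)$ and Lemma 2 therefore give
$$f_i(M)\le\log2+R(M\setminus Z)\le\log2+\tfrac12\big(\log K+f_i(M)\big).$$
Hence $f_i(M)\le\log(4K)$. If $i\in M$, minimality would imply
$$R_i>f_i(M)-f_i(M\setminus\{i\})\ge\frac{p_ia_{ii}}{4K}\ge\frac{e^{C_i/2}-e^{-C_i/2}}{4K}\ge\frac{C_i}{4K},$$
which is false. So $i\notin M$, and Lemma 1 applies. ∎

**Algorithm 1** - Joint design

1. Maximize $\min_i C_i/\rho_i$ subject to (1), and call the optimum $t^*$.
2. If the weights are equal, set $R_j=\min_i C_i/K$. Otherwise apply Theorem 1.

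Step 1 is the single-user-decoding problem of [1, Section 4.1] with the secondary cross channels set to zero. Bisection over second-order cone programs solves it to any prescribed accuracy.

**Theorem 2** *Up to that accuracy, Algorithm 1 attains at least $\mathcal R(P_0)/(760K)$ for arbitrary weights, and at least $\mathcal R(P_0)/K$ for equal weights.*

*Proof:* Since $R_i\le C_i$, we have $\mathcal R(P_0)\le t^*$. Reducing powers preserves (1). The two bounds follow from Theorem 1 and Lemma 1(b). ∎

### 4.2 Limits of Efficient Design

**Theorem 3** *Let $\epsilon>0$, and consider integer channels, $\rho_i=\alpha_i=1$, and no primary users.*

1. *It is NP-hard to approximate $\mathcal R(P_0)$ within $K^{1-\epsilon}$, even when $N_s\le K$.*
2. *It is NP-hard to approximate $\mathcal R(P_0)$ within $K^{1/2-\epsilon}$ when $N_s=3$.*

*Proof:* See Appendix B. ∎

The first part rests on the difficulty of finding a beam that is nulled at almost every receiver. It uses the following tool.

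**Lemma 3** *For every $\epsilon\in(0,1)$ there is a polynomial-time reduction from 3SAT to a subspace $\mathcal C\subseteq\mathbb C^K$, given by rational equations in $x_0,\dots,x_{K-1}$, with these properties. If the formula is satisfiable, $\mathcal C$ contains a nonnegative integer vector with $x_0=1$ and $\sum_kx_k\le K^\epsilon$. Otherwise, every $\boldsymbol x\in\mathcal C$ with $x_0\ne0$ has at least $K^{1-\epsilon}$ other nonzero entries.*

*Proof:* See Appendix D. ∎

We claim no priority for Lemma 3. Its finite-field counterpart, for the nearest codeword problem, is due to Song (see the exposition [13]). We need complex coefficients, so we include a proof.

## 5 Distributed Lexicographically Fair Rate Allocation

Let $\boldsymbol R$ be decodable at receiver $i$. Let $M_i$ be the largest minimizer of $\phi_i$, and let $N_i$ be the largest minimizer omitting $i$. We call $B_i(\boldsymbol R)=M_i\setminus N_i$ the set *blocked* by receiver $i$.

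**Lemma 4** *For $\boldsymbol v\succeq\boldsymbol 0$, the vector $\boldsymbol R+\eta\boldsymbol v$ is decodable at receiver $i$ for some $\eta>0$ if and only if $\boldsymbol v$ vanishes on $B_i(\boldsymbol R)$.*

*Proof:* By downward closure it suffices to consider small $\eta$. The minimizers of $\phi_i(S)-\eta v(S)$ are then the minimizers of $\phi_i$ on which $v(S)$ is largest. That largest value is $v(M_i)$, and the largest value among minimizers omitting $i$ is $v(N_i)$. By Lemma 1, decodability is equivalent to $v(M_i)=v(N_i)$. ∎

Thus users that can be raised separately can be raised together, although the region is not convex. Let $\boldsymbol\rho_U$ equal $\boldsymbol\rho$ on $U$ and zero elsewhere.

**Algorithm 2** - Distributed lexicographic rate allocation

1. Set $\boldsymbol R=\boldsymbol R^{\min}$ and $U=\mathcal K$.
2. Each receiver $i$ broadcasts $t_i=\sup\{t\ge0:\boldsymbol R+t\boldsymbol\rho_U\text{ is decodable at }i\}$.
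3. All nodes set $t=\min_it_i$ and $\boldsymbol R\leftarrow\boldsymbol R+t\boldsymbol\rho_U$.
4. Each receiver with $t_i=t$ broadcasts $B_i(\boldsymbol R)$, and these users are removed from $U$.
5. If $U\ne\emptyset$, return to step 2. Otherwise output $\boldsymbol R^*=\boldsymbol R$.

Each receiver uses only its own received powers. In each round it sends one real number and at most $K$ further bits.

**Theorem 4** *The iterates $\boldsymbol R^{(q)}$ of Algorithm 2 have the following properties.*

1. *They are decodable and nondecreasing. The number of rounds equals the number of distinct entries of $\sigma(\boldsymbol R^*)$, and so is at most $K$.*
2. *After round $q$, the first $q$ entries of $\sigma(\boldsymbol R^{(q)})$ are lexicographically maximal over all decodable $\tilde{\boldsymbol R}\succeq\boldsymbol R^{\min}$.*
3. *$\boldsymbol R^*$ is the unique solution of the rate allocation problem. In particular, it is Pareto-optimal.*
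4. *A round costs each receiver $O(K^2\log K)$ operations.*

*Properties 1–3 hold for all normalized, nondecreasing, submodular functions $f_i$.*

*Proof:* See Appendix C. ∎

Theorem 4 contains every guarantee of [1, Theorem 3]. Running Algorithm 2 after Algorithm 1, with $\boldsymbol R^{\min}=\boldsymbol 0$, preserves the bound of Theorem 2.

## 6 Examples

In the first two examples rates are in bits, $\rho_i=1$, and $\boldsymbol R^{\min}=\boldsymbol 0$.

*Fairness.* Take $a_{11}=1$, $a_{21}=a_{22}=(2^{12}-1)/2$ and $a_{32}=a_{33}=(2^{20}-1)/2$, with all other powers zero. The relevant constraints are $R_1\le1$, $R_1+R_2\le12$ and $R_2+R_3\le20$. In Algorithm 4 of [1], receivers 2 and 3 each split their remaining sum rate equally. The iterates are $(1,6,10)$ and then the fixed point $(1,8,12)$. Algorithm 2 returns $(1,10,10)$ in two rounds.

*Termination.* Delete user 3. The iterates of [1] become $(1,\,11-5\cdot2^{1-q})$, and none is Pareto-optimal. Algorithm 2 returns $(1,11)$ in two rounds.

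*Beamformers.* Take $K=2$, $N_s=1$, $\alpha_i=\rho_i=1$, $P_0=2$, unit direct gains, $h_{12}=0$ and $|h_{21}|^2=\Gamma$. Powers that are optimal for single-user decoding satisfy $p_1\le p_2/(1+\Gamma p_1)$, since otherwise lowering $p_1$ would help. Thus $p_1\le\sqrt{2/\Gamma}$, and the rate of user 1 tends to zero as $\Gamma\to\infty$, whatever the decoders. Yet $\mathcal R(P_0)\ge\frac12\log2$ by Lemma 1(b). The two-stage design of [1] therefore has no finite approximation ratio, even for two users.

## 7 Conclusions

With fixed beamformers, group decoders admit an exact, finite and distributed lexicographically fair allocation. With free beamformers, the best polynomial-time approximation ratio is $K^{1-o(1)}$ unless P = NP. Our hard instances have exponentially large gains, written with polynomially many bits. For a fixed number $N_s\ge3$ of antennas, we have only placed the optimal exponent between $1/2$ and $1$. We also do not claim that $K$ rounds are necessary for every rate allocation protocol.

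## A Proof of Lemma 2

We use a pessimistic estimator in the sense of [14]. Users with $s_j=0$ get $x_j=0$. Round every other $s_j$ up to a power of two, and treat each resulting class separately.

Consider a class of $n$ users with rounded size $\delta$, and measure lengths in units of $\delta$. We choose their $x_j\in[0,5K]$ one at a time. User $j$ *enters window* $(i,k)$ if $0<o_{ij}-x_j\le4^k$. Let $n_{ik}$ count the users of the class that have entered it.

Windows with $k=0$ are always called *full*. For $k\ge1$, a window is full when $n_{ik}\ge b_k:=2^k+2n4^k/K$, which is possible only if $k\le\log_2K$. With $u$ users still unplaced, define
$$\Psi=\sum_i\sum_{1\le k\le\log_2K}4^k\,2^{n_{ik}-b_k}\,(1+4^k/K)^u.$$
Initially $(1+4^k/K)^n\le2^{2n4^k/K}$, so $\Psi\le K\sum_{k\ge1}4^k2^{-2^k}<3K$.

While $\Psi<3K$, the values of $x_j$ that enter a full window have measure at most $K+\Psi<4K$. The other values in $[0,5K]$ have measure at least $K$. A uniformly chosen one enters $(i,k)$ with probability at most $4^k/K$, so the expectation of $\Psi$ does not increase. Some choice therefore avoids all full windows and does not increase $\Psi$. It can be found by checking $O(K\log K)$ intervals.

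At the end, $n_{i0}=0$ and $n_{ik}<b_k+1$. For $4^{k-1}<y\le4^k$ with $k\ge1$, at most $3\sqrt y+8ny/K$ users of the class have $0<o_{ij}-x_j\le y$.

In the original units, the class contributes nothing to the sum in the lemma if $\delta\ge y$. Otherwise it contributes at most $3\sqrt{\delta y}+8ny/K$. Summing over the classes gives at most $3y/(1-2^{-1/2})+8y<19y$. Finally, $x_j\le5K\delta\le10Ks_j$. ∎

## B Proof of Theorem 3

By downward closure we need only consider a common rate $r$. We use two consequences of (2). If $r\ge\log2$, then $a_{ii}\ge1$, and receiver $i$ must decode every user $j$ with $a_{ij}\ge a_{ii}$.

**Part 1.** Take $\mathcal C$ from Lemma 3. Let $G$ be a positive integer multiple of the orthogonal projector onto $\mathcal C$, chosen to have integer rows $\boldsymbol g_0,\dots,\boldsymbol g_{K-1}$. Let $\Delta\ge1$ bound the absolute values of its minors. Choose an integer $\Gamma\ge\max(e^K,K\Delta)$ of polynomial length, so that $\|\boldsymbol g_k\|\le\Gamma$. Index the users modulo $K$ and set
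$$N_s=K,\qquad P_0=1,\qquad\boldsymbol h_{ii}=\Gamma^2\boldsymbol g_0,\qquad\boldsymbol h_{ij}=\Gamma^6\boldsymbol g_{i-j}\quad(i\ne j).$$

If the formula is satisfiable, give every user the beamformer $\boldsymbol x/K^2$, with $\boldsymbol x$ from Lemma 3. This meets the power budget and gives $a_{ii}\ge\Gamma^2$. Each receiver hears at most $K^\epsilon$ users, so Lemma 1(b) gives $\mathcal R(P_0)\ge2K^{-\epsilon}\log\Gamma$.

Suppose the formula is unsatisfiable and $r\ge\log2$ is decodable. Then $|\boldsymbol g_0\boldsymbol w_j|\ge\Gamma^{-2}$ for every $j$. Fix $j$ and let
$$Z=\{k\ne0:\ |\boldsymbol g_k\boldsymbol w_j|<|\boldsymbol g_0\boldsymbol w_j|/\Gamma\}.$$
We claim that at least $K^{1-\epsilon}$ nonzero indices lie outside $Z$. Otherwise, Lemma 3 shows that every vector annihilated by the rows in $Z$ is also annihilated by $\boldsymbol g_0$. By Cramer's rule, $\boldsymbol g_0=\sum_{k\in Z}c_k\boldsymbol g_k$ with $|c_k|\le\Delta$. Applying this to $\boldsymbol w_j$ contradicts $\Gamma\ge K\Delta$.

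Each transmitter thus reaches at least $K^{1-\epsilon}$ other receivers with power at least $\Gamma^6$. By averaging, some receiver $i$ has that many such interferers. Since $a_{ii}\le\Gamma^6$, it must decode them all. Its total received power is at most $\Gamma^{14}$, so $r\le15K^{\epsilon-1}\log\Gamma$. This bound exceeds $\log2$, so it bounds $\mathcal R(P_0)$ in all cases. The gap is $\frac2{15}K^{1-2\epsilon}$, and $\epsilon$ is arbitrary.

**Part 2.** Take a formula with $n$ variables and $m$ clauses, and let $M=(n+m)^{\lceil1/\epsilon\rceil}$. The network has $K=nM^2+mM+3m$ users. Put $\Gamma=2^K$ and $P_0=K$.

- Each variable has $M^2$ users with direct channel $\Gamma(1,1,0)$. Their first two antennas stand for its two values.
- Each clause has $M$ users with direct channel $\Gamma(1,1,1)$. Their antennas stand for its three literals.
- Each occurrence of a literal in a clause has one *checker*, with direct channel $\Gamma^{M+2}(1,0,0)$. With amplitude gain $\Gamma^M$, it hears the antenna that falsifies the literal at each user of the variable. With amplitude gain $\Gamma^{M+5}$, it hears the literal's antenna at each user of the clause.

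All other cross gains are zero.

Given a satisfying assignment, each variable user puts unit power on the antenna of its value. Each clause's users put unit power on one true literal, and each checker uses its first antenna. A checker then hears at most one of its two groups. It can treat a variable group as noise, with SINR at least $\Gamma^2$. For a clause group, Lemma 1(b) applies with $s=M+1$. Hence $\mathcal R(P_0)\ge2\log\Gamma$.

Suppose the formula is unsatisfiable and $r\ge\log2$ is decodable. Each variable or clause user has a labeled antenna carrying power at least $\Gamma^{-3}$; select one. Give each variable its most frequently selected value. In a falsified clause, take the most frequently selected literal.

Its checker hears at least $M^2/2$ variable users at power at least $\Gamma^{2M-3}$. It also hears at least $M/3$ clause users at power at least $\Gamma^{2M+7}$. Its own power is at most $\Gamma^{2M+5}$, and its total received power is at most $\Gamma^{2M+11}$.

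The checker must decode those clause users. If it also decodes all those variable users, then $rM^2/2\le(2M+12)\log\Gamma$. If it treats one as noise, then $rM/3\le15\log\Gamma$. As $\log\Gamma\ge M\log2$, we obtain $\mathcal R(P_0)=O(M^{-1}\log\Gamma)$ in all cases. The gap is $\Omega(M)$, and $K=O(M^{2+\epsilon})$. ∎

## C Proof of Theorem 4

**Claim 1.** The step $t$ is finite, because $R_i\le C_i$ for $i\in U$. The update is decodable, because the region is closed.

Apply Lemma 4 at the updated vector. A receiver with $t_i>t$ blocks no user of $U$, and a receiver with $t_i=t$ blocks at least one. Thus round $q$ removes a nonempty set $F_q$, consisting of all blocked users of $U$. By Lemma 4 the remaining users can be raised together, so the next step is positive. The weighted increments $\theta_q$ of the sets $F_q$ therefore increase strictly with $q$.

**Claims 2 and 3.** Put $m_q=|F_1|+\dots+|F_q|\ge q$. Let $\tilde{\boldsymbol R}\succeq\boldsymbol R^{\min}$ be decodable. Suppose the first $m_q$ entries of $\sigma(\tilde{\boldsymbol R})$ are lexicographically at least those of $\sigma(\boldsymbol R^{(q)})$. We show by induction on $p\le q$ that $\tilde{\boldsymbol R}\succeq\boldsymbol R^{(p)}$, with equality on $F_1\cup\dots\cup F_p$.

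Assume equality on $F_1\cup\dots\cup F_{p-1}$. If another user had weighted increment below $\theta_p$, the first $m_{p-1}+1$ entries of $\sigma(\tilde{\boldsymbol R})$ would be lexicographically smaller. Hence $\boldsymbol v=\tilde{\boldsymbol R}-\boldsymbol R^{(p)}\succeq\boldsymbol 0$, and Lemma 4 forces $\boldsymbol v=\boldsymbol 0$ on $F_p$.

Taking $p=q$ shows that the two prefixes coincide, which proves Claim 2. In the last round it gives $\tilde{\boldsymbol R}=\boldsymbol R^*$, which proves Claim 3.

**Claim 4.** Let $S$ minimize $\phi_i$, and put $A=1+\sum_{j\in S}a_{ij}$. Bounding the logarithm by its tangent at $A$ shows that $S$ also minimizes $T\mapsto\sum_{j\in T}(a_{ij}/A-R_j)$. Strict concavity excludes ties with $a_{ij}>0$. So $S=\{j:R_j>a_{ij}/A\}$, apart from users with $a_{ij}=R_j=0$. Sorting the ratios $R_j/a_{ij}$ therefore finds the minimizers, and $B_i$, in $O(K\log K)$ operations.

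Next consider the concave function $t\mapsto\min_S\{\phi_i(S)-t\rho(S\cap U)\}$. If $S$ and $S'$ are minimizers at $t<t'$, submodularity gives $S\cap U\subseteq S'$. The function thus has at most $K+1$ linear pieces, which the method of [15] finds with $O(K)$ minimizations. The minimizers do not change between breakpoints, so $t_i$ is $0$, $\infty$, or a breakpoint. ∎

## D Proof of Lemma 3

Notation here is local, and logarithms are to base 2. Sparse signed tables go back to [16] and appear in recent lattice reductions [17]. We also borrow peeling from expander decoding [18], recursion from proof composition [19], and self-products from [20].

### D.1 Hashes and tables

We use [21, Theorem 3.3]. Let $q,h$ be powers of two, and let $E$ be irreducible of degree $n$ over $\mathbb F_q$. Such an $E$ can be found in deterministic polynomial time [22]. Identify $\mathbb F_q^n$ with the polynomials of degree below $n$, and put
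$$H_y(f)=\big((f^{h^k}\bmod E)(y)\big)_{k=0}^{m-1},\qquad y\in\mathbb F_q.$$
Then every set $S$ with $|S|\le h^m$ satisfies
$$\mathbb E_y|H_y(S)|\ge(1-\eta)|S|,\qquad\eta=nhm/q. \tag{3}$$
An element of $S$ is *isolated* by a map if no other element of $S$ has the same image. By (3), on average a fraction at least $1-2\eta$ is isolated.

Now let $S$ consist of at most $h^m$ tuples. Apply $H_y$ to $r$ of their entries and keep the others. *On average, a fraction at least $1-2r\eta$ is isolated.* To see this, order the values of each hashed entry by decreasing frequency. Call a value bad if it collides with an earlier one. By (3), the first $k$ values include at most $\eta k$ bad ones on average. Summation by parts bounds their expected total frequency by $\eta|S|$. Tuples without bad entries have distinct images, and the assertion follows.

A *view* is a space $U$ of $\mathbb F_2$-linear forms in the variables of the formula and polynomially many dummy variables. A linear map stands for the view spanned by its coordinates. A *table* on $U$ is a complex function on the set $U^*$ of possible values. Its *atoms* are the points of its support, and $|\mu|$ denotes the number of atoms of $\mu$. Summing over fibers gives its *marginal* on a subview. A marginal has no more atoms than the table, and an isolated atom survives in it with the same value.

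A *system* on a family of views assigns a table to each member, such that any two tables have the same marginal on the intersection of their views. It is *$\ell$-sparse* if every table has at most $\ell$ atoms.

Let $\lambda,a,j$ be positive integers with $j\le\lambda$ and $h=2^j\ge168a^2\lambda^2$. Put $L=2^\lambda$, $q=h^2$ and $m=\lceil\lambda/j\rceil$. Then $h^m\ge L$, $mj\le2\lambda$, and $H_y$ is $\mathbb F_h$-linear.

If $\dim U\le a^2j$, embed $U^*$ linearly in $\mathbb F_h^{a^2}$ and apply the maps $H_y$ with $n=a^2$. This gives a family $\mathcal H(U)$ of at most $h^2$ subviews of dimension at most $4\lambda$. Since $\eta<1/2$, some atom is isolated by some $H_y$. Therefore:

$$\text{a table on }U\text{ with at most }L\text{ atoms and zero marginals on }\mathcal H(U)\text{ is zero.} \tag{4}$$

### D.2 Replacing one table by smaller ones

**Lemma 5** *Let $\dim V\le a^2j$, and let $\mathcal D$ be a nonempty family of subviews of dimension at most $5\lambda$. There is a family $\mathcal G\supseteq\mathcal D$ of at most $3ah^2|\mathcal D|$ views, of dimension at most $10a\lambda$, with the following property. If $3\ell\le L$, every $\ell$-sparse system on $\mathcal G$ agrees on $\mathcal D$ with the marginals of one table on $V$ having at most $2\ell$ atoms.*

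*Proof:* Enlarge $V$ so that its values are the matrices $X\in\mathbb F_h^{a\times a}$, with rows $X_k$. On $\mathbb F_h^a$, with $n=a$, the map $H_y$ is a $2m\times a$ matrix $A_y$. Hashing up to $2m+1$ rows or columns isolates on average a fraction at least $1-\delta$, where
$$\delta=2(2m+1)am/h\le1/(28a).$$
Write each $W\in\mathcal D$ as a linear map $\sum_k\psi_k(X_k)$ with at most $5\lambda$ output bits. Put $Z_k=\sum_{l\le k}\psi_l(X_l)$. Let $\mathcal G$ consist of $\mathcal D$ and, for all $W$, all $1\le k\le a$ and all seeds $\sigma,\tau$, the views
$$(Z_{k-1},\,XA_\sigma^T)\qquad\text{and}\qquad(Z_{k-1},\,A_\tau X,\,X_k). \tag{5}$$
The size and dimension bounds hold. Consider an $L$-sparse system. Let $P_\sigma$ be its table on $XA_\sigma^T$, and put $p=\mathbb E_\sigma|P_\sigma|$.

*(i) If $p=0$, all tables on $\mathcal D$ vanish.* Suppose the first view in (5) has zero table for every $\sigma$, as it does for $k=1$. Multiplying the rows of the second view by $A_\sigma^T$ gives a subview of the first, so all these marginals vanish. By isolation, the second view has zero table for every $\tau$, and so does $(Z_k,A_\tau X)$. If $k<a$, isolation under column hashing now shows that $(Z_k,XA_\sigma^T)$ has zero table. Induction on $k$ reaches $Z_a=W$.

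*(ii) If $p>0$, there are $X$ and $c\ne0$ with $P_\sigma(XA_\sigma^T)=c$ for at least three quarters of the seeds $\sigma$.* Choose $\tau$ so that $Y\mapsto A_\tau Y$ isolates at least $(1-\delta)p$ atoms of $P_\sigma$ on average. Let $Q$ and $T_k$ be the tables on $A_\tau X$ and $(A_\tau X,X_k)$.

Let $n_\sigma$ count the atoms $z$ of $Q$ for which exactly one atom $Y$ of $P_\sigma$ satisfies $A_\tau Y=zA_\sigma^T$. Each isolated $Y$ survives in the common marginal of $P_\sigma$ and $Q$, so it yields such a $z$, and distinct $Y$ yield distinct $z$. Also, row hashing sends $T_k$ to a marginal of $P_\sigma$. Hence
$$(1-\delta)p\le\mathbb E\,n_\sigma\le|Q|\le|T_k|\le p/(1-\delta).$$
Choose an atom $z$ of $Q$ and a seed $\sigma$ uniformly. Every $z$ extends to an atom of each $T_k$. The displayed inequalities give three bounds:

- $z$ is not counted by $n_\sigma$ with probability at most $2\delta$.
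- For each $k$, it has several extensions in $T_k$ with probability at most $3\delta$.
- For each $k$, it has an extension not isolated by $A_\sigma^T$ with probability at most $2\delta$.

The total is at most $7a\delta\le1/4$. So some $z$ avoids all these events for at least three quarters of the seeds. Its unique extensions $(z,X_k)$ define the rows of a matrix $X$, and each has value $c=Q(z)$.

For such a seed, the row-hashed marginal of $T_k$ equals $c$ at $(zA_\sigma^T,X_kA_\sigma^T)$. When this marginal is computed from $P_\sigma$, only the unique atom $Y$ with $A_\tau Y=zA_\sigma^T$ can contribute. Thus $Y_k=X_kA_\sigma^T$ for every $k$, and $P_\sigma(Y)=c$. This proves (ii).

Now start with an $\ell$-sparse system. Subtracting the marginals of the point mass $c$ at $X$ lowers $p$ by at least $1/2$, and adds at most one atom to any table. After at most $2\ell$ steps we have $p=0$, and all tables stay $L$-sparse throughout. By (i), the sum of the subtracted masses has the required marginals. ∎

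### D.3 Recursion

Let $B$ be a large constant. Let the formula have $n$ variables, with $n$ large in terms of $B$, and put $\lambda=\lceil B\log n\rceil$. Set $u_0=n$ and $u_{i+1}=u_i^{4/5}$, stopping at the first $d$ with $u_d\le B$. Then $d=O(\log\log n)$. At level $i<d$ use
$$a_i=\lceil u_i^{3/4}\rceil,\qquad j_i=\big\lceil\lambda u_i^{-1/2}+\log(168a_i^2\lambda^2)\big\rceil.$$
These satisfy $a_i^2j_i\ge u_i\lambda$, $10a_i\le u_{i+1}$ and $j_i\le\lambda$. Geometric summation gives $\sum_ij_i=O(\lambda/\sqrt B)$, with an absolute implied constant.

We prove the following by downward induction on $i$. *Let $\dim V\le u_i\lambda$, and let $\mathcal D$ be as in Lemma 5. There is a family $\mathcal F\supseteq\mathcal D$ of at most $c_i|\mathcal D|$ views of dimension at most $B\lambda$, with this property. If $2^{d-i+1}\ell\le L$, every $\ell$-sparse system on $\mathcal F$ agrees on $\mathcal D$ with one table on $V$ having at most $2^{d-i}\ell$ atoms. Here $c_d=2$ and $c_i=2^{O(j_i)}c_{i+1}$.*

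For $i=d$, take $\mathcal D\cup\{V\}$. For $i<d$, define $\mathcal H$ with the parameters of level $i$. For each $W\in\mathcal D$, apply Lemma 5 to $\mathcal D_W=\{W\}\cup\mathcal H(V)$, obtaining $\mathcal G_W$. Apply the induction hypothesis to each $U\in\mathcal G_W$ with the family
$$\bigcup_{U'\in\mathcal G_W}\mathcal H(U\cap U'),$$
adding $U$ itself if $U\in\mathcal D_W$. Let $\mathcal F$ be the union of the resulting families. Its size is as claimed.

A sparse system on $\mathcal F$ yields a table with at most $2^{d-i-1}\ell\le L/4$ atoms on each $U\in\mathcal G_W$. By (4), applied to differences, these tables agree on intersections. Lemma 5 then gives a table on $V$ that matches the original system on $\mathcal D_W$. The tables obtained for different $W$ have at most $L/2$ atoms and agree on $\mathcal H(V)$, so they coincide by (4). This completes the induction.

Apply the case $i=0$ to the span $V$ of the formula's variables. Let $\mathcal D$ contain all views $C+H$, where $C$ spans the variables of a clause and $H\in\mathcal H(V)$. The resulting family has $k=L^{O(1/\sqrt B)}$ members. Take as unknowns $x_0$ and the $N\le kL^B$ table entries. The *base equations* require that:

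- the tables form a system;
- every table sums to $x_0$;
- every entry on $C+H$ that falsifies the clause is zero.

A satisfying assignment gives a 0–1 solution with $x_0=1$ and $k$ further ones.

Conversely, suppose a solution with $x_0\ne0$ has at most $g=\lfloor L/2^{d+1}\rfloor$ nonzero table entries. We obtain a table on $V$ with sum $x_0$ and at most $L/2$ atoms. Its restriction to the assignments falsifying any one clause has zero marginals on $\mathcal H(V)$, so it vanishes by (4). Any of its atoms therefore satisfies the formula.

Fix $\gamma<\epsilon/2$ with $1/\gamma$ a positive integer. Since $g\ge\sqrt L$, a large enough $B$ gives $k\le g^\gamma$ and $N\le g^b$ for a constant integer $b$.

### D.4 Amplification

Fix an integer $T>(b+1)/\epsilon$. We apply (3) with new parameters. Let $h$ be the least power of two that is at least $g^\gamma$. Put $m=T/\gamma$, and take the degree to be $n'=m+1+b/\gamma$. Let $q$ be the least power of two that is at least $4n'hm$. Then $q=O(g^\gamma)$. The number $M=q^{m+1}$ satisfies $g^T\le M=O(g^{T+1})$ and $MN\le q^{n'}$.

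Label the entries of an $M\times N$ array by distinct $f\in\mathbb F_q^{n'}$. Let $\Phi$ be the linear map that adds entry $f$ to the $q$ positions $(y,H_y(f))$ of a vector in $\mathbb C^M$. Here $\eta\le1/4$. By isolation, an array with $s\le g^T$ nonzero entries has an image with at least $qs/2\ge s$ nonzero entries.

The coordinates of $\mathcal C$ are $x_0$ and arrays $Z^1,\dots,Z^T$, so $K=1+TMN$. Put $v^1=(x_0,0,\dots,0)$ and $v^{t+1}=\Phi(Z^t)$. Require row $l$ of $Z^t$ to solve the base equations with $v^t_l$ in place of $x_0$.

If the formula is satisfiable, take $x_0=1$ and let each such row be $v^t_l$ times the 0–1 solution. All entries are nonnegative integers, and their sum is at most $1+T(kq)^T=O(g^{2\gamma T})$.

If it is unsatisfiable and $x_0\ne0$, then $Z^t$ has at least $g$ times as many nonzero entries as $v^t$. The map $\Phi$ does not reduce the count while it is at most $g^T$. Hence some $Z^t$ has at least $g^T$ nonzero entries.

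Since $g^T\le K=O(g^{T+b+1})$, the choices of $\gamma$ and $T$ give both bounds of Lemma 3 for large $n$. All dimensions are polynomial in $n$, and every step is explicit. ∎
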